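\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\sj}{\langle s\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\lap}{\nabla_{\!\perp}^{2}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{The Aichelburg--Sexl Boost of a Source Obeying\\ the Null Energy Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Light--like boosts have so far been calculated for explicit fields whose parameters are scaled by hand. We boost a source whose interior is known only to be globally hyperbolic and to obey the null energy condition. It may be time dependent and strongly gravitating. If the exterior field is of the order of the mass, a subsequence of the boosted causal structures converges to that of a plane impulsive signal, including the part of the front occupied by the source. The matching function is the logarithmic potential of a positive measure whose total is the energy, and every such measure on the cross--section of the source occurs. For a weak stationary vacuum exterior the scaling is itself a consequence of the energy condition, and we obtain sharp bounds on all the multipole moments in terms of the mass and the radius.
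\end{abstract}
\thispagestyle{empty}
\newpage

\section{Introduction}

In 1971 Aichelburg and Sexl \cite{AS} found the gravitational field of a light--like particle by boosting the Schwarzschild field and letting the Lorentz factor $\gamma$ diverge at fixed energy $p=m\gamma$. Their space--time consists of two flat halves joined along a null hyperplane in the manner of Penrose \cite{P}. A signal crossing the hyperplane at distance $\rho=(y^2+z^2)^{1/2}$ from the particle is shifted along the generators by $T=-4p\log\rho$. Podolsk\'y and Griffiths \cite{PG}, working with the metric, and Barrab\`es and Hogan \cite{BH}, working with the curvature, extended this to the static Weyl fields. They assumed that each Weyl coefficient scales as $A_l=p_l/\gamma$. For a boost transverse to the symmetry axis they found
\begin{equation}\label{BHT}
T=2\sum_{l=0}^{\infty}p_l\,\frac{(-1)^l}{l!}\,\frac{\partial^l}{\partial z^l}\log(y^2+z^2)\ ,\qquad p_0=-p\ .
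\end{equation}
The Kerr field has been boosted in several ways \cite{BN,BHK}, and the competing results are compared in \cite{ACT}. All of these calculations start from an explicit stationary field and a chosen scaling, and only the part of the field linear in the mass survives. The constants $p_l$ come out arbitrary, although multipole profiles continued down to $\rho=0$ are known to violate the energy conditions \cite{AB}. It is natural to ask whether a general body, perhaps containing moving black holes, has a light--like limit at all, which limits are possible, and whether the scaling is really a matter of choice.

We answer these questions by following the causal structure through the boost. About the interior of the source we assume only global hyperbolicity and the null energy condition. Theorem 1 states that if the exterior field is of order $m$ then a limit exists along a subsequence, and that it is a Penrose junction with
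\begin{equation}\label{pot}
T(\zeta)=-4\int\log|\zeta-\zeta'|\,d\mu(\zeta')+\text{constant}\ ,\qquad \zeta=y+iz\ ,
\end{equation}
where $\mu$ is a positive measure of total mass $p$. This holds on the whole hyperplane, including the part which the source passes through. It also has a converse, which identifies exactly the multipole profiles that can occur. Theorem 2 removes the assumption on the scaling when the exterior is a stationary vacuum field, with or without symmetry. If that field is smaller than a fixed constant then it is automatically of order $m$. For a Weyl field outside a source of unit radius this gives $|A_l|\le m\,a^l$, where $a>1$ may be taken as close to $1$ as we please by lowering the constant. Thus (\ref{BHT}) is obtained with its scaling proved and its constants restricted.

In linearised theory (\ref{pot}) is the familiar delay of a thin gravitational lens \cite{SEF}, and the connection between delay and the null energy condition is discussed in \cite{VBL}. What is new here is that the interior is neither linearised nor specified. The tool which makes this possible is the focusing of a fastest light ray. We take it from Penrose, Sorkin and Woolgar \cite{PSW}, who used it to obtain the sign of the mass, in a two--surface form close to that of Olum \cite{O} (see also \cite{GW,G}). Our way of passing to the limit is borrowed from the theory of viscosity solutions \cite{CIL}.

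Section 2 defines the limit and calculates it for a source whose field is weak everywhere. The general source is treated in section 3 and stationary vacuum exteriors in section 4. Section 5 describes some consequences and limitations. The supporting estimates are proved in three appendices.

\section{A Weak Source}

We put $G=c=1$ and use the radius of the source as the unit of length. The letter $C$ stands for various constants. In rest frame coordinates $\{t,x,y,z\}$ let $h$ be the difference between the metric and the Minkowskian metric. The source will move in the $x$ direction, so the light which crosses its field travels in the $-x$ direction. We write
\begin{equation}
s=-x\ ,\quad \rho=|\zeta|\ ,\quad r=(s^2+\rho^2)^{1/2}\ ,\quad \sj=(1+s^2)^{1/2}\ ,\quad k=\partial_t+\partial_s\ .
\end{equation}
For mass $m$ and Lorentz factor $\gamma=(1-\beta^2)^{-1/2}$ the boosted coordinates are $\{u,v,\zeta\}$, where
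\begin{equation}
u=s/\gamma\ ,\qquad v=\gamma\chi\ ,\qquad \chi=t-s-2m\,\mathrm{arsinh}\,s\ .
\end{equation}
The last term is the device used in \cite{AS} to remove a logarithmically divergent delay. Without it we would have $u=\beta t'-x'$ and $v=(t'+x')/(1+\beta)$, with $t',x'$ the inertial coordinates of the moving observer.

We call the field \emph{weak} in a region if, for a small number $\eps$,
\begin{equation}\label{weak}
|m|\le\eps\ ,\qquad |h|\le\frac{C\eps}{\sj}\ ,\qquad |W|\le\frac{C\eps(1+\rho)}{\sj^{3/2}}\ ,\qquad W\equiv\frac12h(k,k)-\frac{2m}{\sj}\ .
\end{equation}
Consider a future--directed causal arc in such a region, parametrised by $t$, with tangent $k+\bd$. Let $D$ be its duration in $t$ and put $N=\int|\bd|^2dt$. Then $\zeta$ varies along the arc by at most $(ND)^{1/2}$. Let $w(s)$ be the least value of $W$ at the points of the arc with the given $s$, and let $\rho_0$ be the value of $\rho$ at either end. We show in Appendix A that the increment of $\chi$ satisfies
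\begin{align}
\Delta\chi&\ge\tfrac12(1-\sqrt\eps)N+\int w\,ds-C\eps^{3/2}\ ,\label{low}\\
\Delta\chi&\ge\tfrac18N-C\eps(1+\rho_0+\eps D)\ .\label{crude}
\end{align}
For a null curve lying over a straight segment, on which $s$ increases and $|d\zeta/ds|=\alpha\le\sqrt\eps$, we also have
\begin{equation}\label{up}
\Delta\chi\le\tfrac12(1+\sqrt\eps)\,\alpha^2\Delta s+\int W\,ds+C\eps^{3/2}\ .
\end{equation}
When $\alpha=0$ we call this curve a \emph{straight ray}. It need not be a geodesic.

Now let $\gamma\to\infty$ along a sequence, with $m=p/\gamma$ and $\eps=K/\gamma$ for fixed $p,K>0$. We shall often use the following consequence of (\ref{crude}).
\begin{itemize}
\item[($*$)] If a sequence of arcs has $D=O(\gamma)$, $\rho_0$ bounded and $\Delta v$ bounded above, then $\gamma N$, $\zeta$ and the oscillation of $v$ are bounded on these arcs. If also $D=o(\gamma)$, the oscillation of $\zeta$ tends to zero.
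\end{itemize}
On compact subsets of $u\ne0$ the line--element is $-2\,du\,dv+|d\zeta|^2+2\gamma^2W\,du^2+O(\gamma^{-1})$, and $\gamma^2W\to0$ by (\ref{weak}). Each side of $u=0$ therefore becomes flat. To see how the sides are joined, fix an event $(u_1,v_1,\zeta_1)$ with $u_1<0$. For $u_2>0$ let $V_\gamma$ be the infimum of those $v_2$ for which $(u_2,v_2,\zeta_2)$ lies in its causal future. We say that the sequence has a \emph{light--like limit with matching function} $T$ if, locally uniformly in all the arguments,
\begin{equation}\label{V}
V_\gamma\longrightarrow v_1+\min_\zeta\left\{\frac{|\zeta-\zeta_1|^2}{2|u_1|}+T(\zeta)+\frac{|\zeta_2-\zeta|^2}{2u_2}\right\}\ .
\end{equation}
The right side is the earliest arrival time when two flat halves are attached by $v\mapsto v+T(\zeta)$. A function of the form (\ref{pot}) is recovered from it by putting $\zeta_1=\zeta_2$ and letting $u_1,u_2\to0$. The attached space--time is usually written as $-2\,du\,dv+|d\zeta|^2+2T\delta(u)\,du^2$. It describes an impulsive wave together with a light--like shell of energy density $\mu=-\lap T/8\pi$, where $\lap=\partial_y^2+\partial_z^2$.

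The two quadratic terms in (\ref{V}) arise in the same way for every source. Introduce the \emph{screens} $\Sigma_\pm=\{s=\pm L\}$, with $L\to\infty$ and $L/\gamma\to0$. An arc in $s\le-L$ from $(u_1,v_1,\zeta_1)$ to $\Sigma_-$, with $\Delta v$ bounded, has $D/\gamma\to|u_1|$. By ($*$) and (\ref{weak}) it has $\gamma\int|w|\,ds=O(L^{-1/2})$. Since $N\ge|\Delta\zeta|^2/D$, we find from (\ref{low}) that
\begin{equation}\label{leg}
\Delta v\ge\frac{|\Delta\zeta|^2}{2|u_1|}+o(1)\ ,
\end{equation}
and by (\ref{up}) equality holds over a straight segment. The same is true beyond $\Sigma_+$. Only the passage between the screens depends on the source.

As an example take static charged dust in equilibrium \cite{MP}, with line--element
\begin{equation}\label{MP}
-(1+\phi)^{-2}dt^2+(1+\phi)^2d\mathbf X^2\ ,\qquad \phi=\frac1\gamma\int\frac{d\nu(\mathbf X')}{|\mathbf X-\mathbf X'|}\ ,
\end{equation}
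where $\mathbf X=(x,y,z)$ and $\nu$ is a smooth non--negative density of compact support and total mass $p$. This exact solution obeys the dominant energy condition. It is globally hyperbolic because its optical metric $(1+\phi)^4d\mathbf X^2$ is complete. Its field is weak everywhere, so by ($*$) the coordinate $\zeta$ becomes constant between the screens. Then (\ref{low}) and (\ref{up}) give (\ref{V}) with
\begin{equation}\label{MPT}
T=2\int\!\!\int_{-\infty}^{\infty}\left(\frac1{|\mathbf X-\mathbf X'|}-\frac1\sj\right)ds\,d\nu=-4\int\log|\zeta-\zeta'|\,d\mu(\zeta')\ ,
\end{equation}
where $\mu$ is the projection of $\nu$ on the $\zeta$--plane.

Any positive measure $\mu$ of mass $p$ on the disc $\rho\le1$ can be reached in this way. Smooth it with a radial mollifier of width $1/j$ and spread it smoothly over $|s|\le1/j$. The potentials (\ref{MPT}) then increase with $j$ to the potential of $\mu$, and they are bounded below by $-4p\log(\rho+3)$. Hence the minima in (\ref{V}) converge, locally uniformly by Dini's theorem. Letting $j$ grow slowly enough with $\gamma$ gives the required sequence. Outside any fixed radius $a>1$ it has $h=2m(dt^2+d\mathbf X^2)/r+O(m/r^2)$, $\partial h=O(m/r^2)$ and $\Ric=O(m^2)$.

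\section{Boosting an Arbitrary Source}

We call a space--time \emph{admissible} if it is smooth and globally hyperbolic and if $\Ric(\ell,\ell)\ge0$ for every null vector $\ell$. We suppose that it contains, as a closed submanifold with boundary, an exterior region $E=\{t\in\mathbb R,\ r\ge a\}$ with $1\le a\le2$. In $E$ the coordinate $t$ increases to the future and
\begin{equation}\label{ext}
|m|\le\eps\ ,\qquad |h|\le\frac\eps r\ ,\qquad \left|h(k,k)-\frac{4m}r\right|\le\eps\left(\frac1{r^{3/2}}+\frac{\rho^2}{r^3}\right)\ .
\end{equation}
These conditions imply (\ref{weak}). The term $\rho^2/r^3$ leaves room for transverse radiation of amplitude $\eps/r$. The complement of $\{r>a\}$ is the \emph{core}, and we make no further assumption about its topology or its metric. We consider a sequence of such space--times with $a,p,K$ fixed and
\begin{equation}\label{seq}
\gamma\to\infty\ ,\qquad m=p/\gamma\ ,\qquad \eps=K/\gamma\ ,\qquad \sup_E\,r|\partial h|\to0\ .
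\end{equation}
The last condition allows us to place the screens so that $\gamma\sup_{r\ge L}|\partial h|\to0$, while still $L\to\infty$ and $L/\gamma\to0$.

A \emph{front} is a surface $\chi=f(\zeta)$ of small slope in one of the screens. The expansion of either of its future null normals, scaled to have unit $t$ component, is
\begin{equation}\label{theta}
\theta=\lap f+O\left((|h|+|\partial f|^2)\,|\partial^2f|+|\partial h|\right)\ .
\end{equation}
Let $B$ be a closed disc in the $\zeta$--plane. We call $f_-,f_+$ a \emph{test pair} if, over $B$, the front $f_-$ in $\Sigma_-$ has $\theta<0$ and every front $f_++\text{constant}$ in $\Sigma_+$ has $\theta>0$. For a causal curve from the front $f_-$ to a point $Q$ of $\Sigma_+$, with both ends over $B$, we call $\chi(Q)-f_+(\zeta_Q)$ the \emph{gap}. Appendix B establishes (\ref{theta}) and the following three facts, valid for small $\eps$ and $L\ge10$.
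\begin{itemize}
\item[(I)] Let a causal curve from a point $P$ with $s\le-L$ to a point $Q$ with $s\ge L$ meet the core. Let $A$ be its first point in $E\cap\{\rho\le a,\ s\ge-L\}$ and $A'$ its last point in $E\cap\{\rho\le a,\ s\le L\}$. Then the arcs $PA$ and $A'Q$ lie in $E$, and their durations add up to at most $t(Q)-t(P)+7$. The straight rays from $\Sigma_-$ to $A$ and from $A'$ to $\Sigma_+$ also lie in $E$.
\item[(II)] For a test pair the least gap is attained, provided some curve has a gap. A curve of least gap has an end over $\partial B$.
\item[(III)] Let $B=\{\rho\le R\}$ with $a<R\le3$, and let a test pair satisfy $|\partial f_\pm|\le\lambda\eps$ with $\lambda\ge1$. Suppose $\lambda\eps L\le c\,(R-a)^2$, where $c$ is a small absolute constant. Then a curve of least gap exists, lies in $E$, and has $D\le3L$ and $N\le C\lambda\eps$.
\end{itemize}

We first show that the core provides no short cut. For a fixed vector $\Lambda$ in the $\zeta$--plane take $R=3$ and
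\begin{equation}
\gamma f_-=\Lambda\cdot\zeta-\rho^2+\text{constant}\ ,\qquad \gamma f_+=\Lambda\cdot\zeta+\rho^2\ .
\end{equation}
For large $\gamma$, whatever the constant, this is a test pair to which (III) applies. On the curve of least gap $\Delta\zeta=O((L/\gamma)^{1/2})$, and $\Delta v\ge-C$ by (\ref{crude}). Given causally related points $P\in\Sigma_-$ and $Q\in\Sigma_+$ over $B$, choose the constant so that the front $f_-$ contains $P$. Their gap is no smaller than the least one, and so
\begin{equation}\label{tilt}
v(Q)-v(P)\ge\Lambda\cdot(\zeta_Q-\zeta_P)-C\ .
\end{equation}
This holds once $\gamma$ exceeds a value depending on $\Lambda$, but $C$ does not depend on $\Lambda$.

For any curve as in (I), extend the arc $AA'$ to the screens by straight rays and apply (\ref{tilt}) with $\Lambda=0$. This gives $v(A')-v(A)\ge-C$. The other two arcs obey (\ref{crude}). Hence all causally related $P\in\Sigma_-$ and $Q\in\Sigma_+$ satisfy
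\begin{equation}\label{floor}
v(Q)-v(P)\ge-C(1+\rho_P+\rho_Q)\ .
\end{equation}
(We may suppose here that the left side is negative, and then the durations are at most $3L$.) It also follows that ($*$) applies to the arcs $PA$ and $A'Q$ whenever $P$ and $Q$ have bounded boosted coordinates, since the increments of $v$ on the three arcs are bounded below and have a bounded sum.

The causally related pairs on the two screens form a set $Z_\gamma$ of points $(v,\zeta,v',\zeta')$ in $\mathbb R^6$. By the compactness theorem for set convergence \cite{RW} we can pass to a subsequence along which $Z_\gamma$ converges to a closed set $Z$. This means that every point of $Z$ is a limit of points of $Z_\gamma$, and that every accumulation point of such points is in $Z$.

On $Z$ we have $\zeta'=\zeta$. For curves which avoid the core this is ($*$). For curves which meet it, ($*$) applied to $PA$ and $A'Q$ shows that $|\zeta|,|\zeta'|\le a$. Then (\ref{tilt}) gives $\Lambda\cdot(\zeta'-\zeta)\le v'-v+C$ for every $\Lambda$, which forces $\zeta'=\zeta$. We may therefore define
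\begin{equation}
F(v,\zeta)=\inf\{v':(v,\zeta,v',\zeta)\in Z\}\ ,
\end{equation}
allowing the value $+\infty$. By (\ref{floor}), $F-v\ge-C(1+\rho)$. Since $Z$ is closed, $F$ is lower semicontinuous and a finite infimum is attained. If $\rho>a$ the approximating curves eventually avoid the core. Then (\ref{low}), (\ref{up}) and (\ref{ext}), with $\int(r^{-1}-\sj^{-1})\,ds=-2\log\rho$, give
\begin{equation}\label{far}
|F(v,\zeta)-v+4p\log\rho|\le C\qquad(\rho>a)\ .
\end{equation}

The main step is the following property of $F$:
\begin{equation}\label{key}
G(\zeta)=F(f(\zeta),\zeta)\ \text{ is superharmonic for every smooth $f$ with }\lap f<0\ .
\end{equation}
Suppose it fails. Then there is a disc and a harmonic function $H$ which is at most $G$ on the boundary but exceeds $G$ somewhere inside. For small $\eta>0$ the function $G-H-\eta\rho^2$ has a finite minimum at an interior point $\zeta_0$. Put $\varphi=H+\eta\rho^2-|\zeta-\zeta_0|^4$. On a small closed disc $B$ about $\zeta_0$ we have $\lap\varphi>0$, and $G-\varphi$ is least at $\zeta_0$ only.

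Take pairs $(P_\gamma,Q_\gamma)$ in $Z_\gamma$ converging to $(f(\zeta_0),\zeta_0,G(\zeta_0),\zeta_0)$. Choose constants $c_\gamma\to0$ so that $P_\gamma$ lies on the front $f_-=(f+c_\gamma)/\gamma$, and put $f_+=\varphi/\gamma$. By (\ref{theta}) this is a test pair for large $\gamma$. Its least gap, multiplied by $\gamma$, is at most $G(\zeta_0)-\varphi(\zeta_0)+o(1)$, and it is bounded below by (\ref{floor}). The ends of the curves of least gap therefore accumulate at a point $(f(\zeta),\zeta,v',\zeta)$ of $Z$ with
\begin{equation}
G(\zeta)-\varphi(\zeta)\le v'-\varphi(\zeta)\le G(\zeta_0)-\varphi(\zeta_0)\ .
\end{equation}
Thus $\zeta=\zeta_0$. But (II) requires $\zeta\in\partial B$. This contradiction proves (\ref{key}).

The core may change on the time scale $1/\gamma$, so one might expect the shift $F-v$ to depend on $v$. In fact it cannot. Apply the mean value inequality on the circle $|\zeta-\zeta_0|=\eta$ to (\ref{key}), with $f=v+b\,\eta^{-1}\re(\zeta-\zeta_0)-|\zeta-\zeta_0|^2$. Letting $\eta\to0$, and using Fatou's lemma and lower semicontinuity, we obtain
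\begin{equation}
F(v,\zeta_0)\ge\frac1{2\pi}\int_0^{2\pi}F(v+b\cos\vartheta,\zeta_0)\,d\vartheta\qquad\text{for all }b>0\ .
\end{equation}
Regard $F(v,\zeta_0)-v$ as a function on an auxiliary plane which has $v$ as one of its Cartesian coordinates. It is either identically $+\infty$, or superharmonic and bounded below. By Liouville's theorem \cite{R} it is constant. Hence
\begin{equation}\label{FT}
F(v,\zeta)=v+T(\zeta)\ .
\end{equation}
Taking $f=-\eta\rho^2$ in (\ref{key}) and letting $\eta\to0$ shows that $T$ is superharmonic. So $\mu=-\lap T/8\pi$ is a positive measure.

The mean of $T$ on the circle of radius $\rho$ has derivative $-4\mu(\{|\zeta|<\rho\})$ with respect to $\log\rho$. By (\ref{far}), $\mu$ has total mass $p$ and $\int\log(1+|\zeta|)\,d\mu$ is finite. The function $T+4\int\log|\zeta-\zeta'|\,d\mu$ is then harmonic in the whole plane. It is bounded above, by (\ref{far}) and the inequality $|\zeta-\zeta'|\le(1+|\zeta|)(1+|\zeta'|)$. It is therefore constant, which is (\ref{pot}).

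We can now verify (\ref{V}). Suppose that a fixed value $v_2$ is reached along a subsequence, and cut the causal curves at their first point on $\Sigma_-$ and their last point on $\Sigma_+$. If a curve meets the core these points lie on $PA$ and $A'Q$. In all cases their coordinates are bounded by ($*$), so they accumulate at a point of $Z$. Adding (\ref{leg}) for the two outer parts to (\ref{FT}) shows that $v_2$ is at least the right side of (\ref{V}).

Conversely let $\zeta$ give the minimum in (\ref{V}), and put $v=v_1+|\zeta-\zeta_1|^2/(2|u_1|)+\eta$ with $\eta>0$. Approximate $(v,\zeta,v+T(\zeta),\zeta)$ by pairs in $Z_\gamma$. For large $\gamma$ the first point of the pair can be reached by following a straight segment and then waiting. From the second point we continue over a straight segment. Thus $\limsup V_\gamma$ exceeds the right side of (\ref{V}) by at most $\eta$. Both arguments allow $u_1,v_1,\zeta_1,u_2,\zeta_2$ to be replaced by convergent sequences, so the convergence is locally uniform.

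Finally suppose that the exterior is a vacuum to leading order, in the sense that
\begin{equation}\label{vac}
\gamma\,r|\partial h|\le C\ \text{ in }E\ ,\qquad \gamma\,\Ric\to0\ \text{ locally uniformly in }r>a\ .
\end{equation}
Along a further subsequence $\gamma h$ converges locally uniformly to a Lipschitz tensor $\tilde h$. The non--linear terms of the Ricci tensor are derivatives of terms of order $|h||\partial h|$, or are of order $|\partial h|^2$. So $\tilde h$ satisfies the linearised vacuum equations as a distribution. Their $kk$ component is
\begin{equation}
\lap\tilde h(k,k)=k^c\partial_c\left\{2k^b\partial^a\tilde h_{ab}-k^b\partial_b\tilde h^a{}_a-(\partial_s-\partial_t)\tilde h(k,k)\right\}\ .
\end{equation}
The expression in braces is $O(1/r)$, so the right side disappears on integration along $k$. It follows that the continuous function $\int(\frac12\tilde h(k,k)-2p/\sj)\,ds$ is harmonic in $\rho>a$ for each value of $t-s$. By (\ref{low}), (\ref{up}) and dominated convergence, its value at $t-s=0$ is $T$. Together with the example of section 2 this completes the proof of our first result.

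\begin{theorem}
Every sequence of admissible space--times satisfying (\ref{ext}) and (\ref{seq}) has a subsequence with a light--like limit. The matching function is (\ref{pot}), where $\mu$ is a positive measure of total mass $p$. If (\ref{vac}) holds then $\mu$ is supported in $\rho\le a$. Conversely, every positive measure of mass $p$ supported in $\rho\le1$ arises from a sequence which, for each $a\in(1,2]$, eventually satisfies all of these conditions.
\end{theorem}

\section{Stationary Vacuum Fields}

We now show that the scaling $\eps=O(m)$ need not be assumed if the exterior is a stationary vacuum. Let an admissible space--time have an exterior region $r\ge1$ with a vacuum line--element
\begin{equation}\label{stat}
-e^{2\psi}(dt+\omega)^2+e^{-2\psi}\hat g_{ij}\,dX^idX^j\ ,
\end{equation}
where $\psi$, $\omega$ and $\hat g$ are independent of $t$. We assume the standard fall--off \cite{BS}, namely that the left side of
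\begin{equation}\label{small}
r^{1+j}|\partial^j\psi|+r^{2+j}\left(|\partial^j\omega|+|\partial^j(\hat g_{ik}-\delta_{ik})|\right)\le\eps_0
\end{equation}
is bounded for each $j$. We assume the inequality itself for $j\le3$. The number $\eps_0$ is a fixed small constant, and the mass $m=-\lim r\psi$ may be arbitrarily small in comparison with it.

The twist potential $\Omega=O(r^{-2})$ is defined by $d\omega=2e^{-4\psi}\,\hat*\,d\Omega$, and the field equations are \cite{BS}
\begin{equation}\label{feq}
\begin{gathered}
\hat\nabla^2\psi=-2e^{-4\psi}|d\Omega|^2\ ,\qquad\hat\nabla^2\Omega=4\,d\psi\cdot d\Omega\ ,\\
\hat R_{ij}=2\left(\partial_i\psi\,\partial_j\psi+e^{-4\psi}\partial_i\Omega\,\partial_j\Omega\right)\ .
\end{gathered}
\end{equation}
We use the coordinates of Appendix C, which differ from the given ones by $O(\eps_0/r)$. With $U=\psi+i\Omega$ we measure the field outside a radius $b\ge1+C\eps_0$ by
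\begin{equation}
q(b)=\sup_{r\ge b}\,r^2|\partial U|\ .
\end{equation}
This function is non--increasing, and $|m|\le q(b)\le C\eps_0$. Our aim is to bound it by $Cm$.

Fix $b$ and $\eta>0$ with $b+6\eta\le2$, and write $q=q(b)$. We use $\cO(X)$ for a quantity bounded by $\eta^{-C}X$, with $C$ an absolute constant. For the moment suppose that $0<q\le\eta^{C_0}$, where $C_0$ is a large absolute constant. This ensures all the smallness conditions needed below. According to Appendix C, in $r\ge b+\eta$ we have
\begin{equation}\label{gauge}
\partial^2U=\cO(q\,r^{-3})\ ,\qquad|\hat g_{ij}-\delta_{ij}|+r|\partial\hat g|=\cO(q^2r^{-2})\ ,\qquad\omega=\cK\,d\omega\ ,
\end{equation}
where $\cK$ is the radial integral (\ref{K}).

We begin by separating out the linear part of the field. By (\ref{feq}) and (\ref{gauge}) the flat Laplacian of $U$ is $\cO(q^2r^{-4})$ in $r\ge b+\eta$. Extend this function by zero. Its Newtonian potential is a multiple of $1/r$ plus a remainder $\cO(q^2r^{-3/2})$, whose gradient is $\cO(q^2r^{-5/2})$. Subtracting the remainder from $U$ leaves a harmonic function
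\begin{equation}\label{U0}
U_0=\psi_0+i\Omega_0=-\sum_{l=0}^\infty\frac{Y_l(\mathbf X/r)}{r^{l+1}}\ ,\qquad Y_0=m\ .
\end{equation}
Here $Y_l$ is a complex homogeneous harmonic polynomial of degree $l$. Its real and imaginary parts give the mass and angular momentum multipole moments of the linearised field.

In $r\ge b+2\eta$ we have $\partial^j(U_0+m/r)=\cO(q\,r^{-2-j})$ for $j\le2$. The 1--form $\omega_0=2\cK(*d\Omega_0)$ satisfies $d\omega_0=2*d\Omega_0$ and $\omega-\omega_0=\cO(q^2r^{-3/2})$. Also $\partial\Omega=\cO(q\,r^{-5/2})$. In $r\ge b+3\eta$ the estimate (\ref{sch}) then gives $\partial^2\Omega=\cO(q\,r^{-7/2})$, and hence $\partial\omega=\cO(q\,r^{-5/2})$. Consequently (\ref{ext}) holds for every orientation of the axes, with $a=b+3\eta$ and $\eps=\cO(q)$. Moreover
\begin{equation}\label{W0}
\partial h=\cO(q\,r^{-2})\ ,\quad W=W_0+\cO(q^2r^{-3/2})\ ,\quad W_0=-2\psi_0-\omega_0(\partial_s)-\frac{2m}\sj\ .
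\end{equation}

The linearised delay, for $\rho\ge b+2\eta$, is
\begin{equation}\label{T0}
T_0=\int_{-\infty}^\infty W_0\,ds=-4m\log\rho+4\,\re\sum_{l=1}^\infty\frac{c_l}{l\,\zeta^l}\ ,\qquad c_l=\frac{Y_l(\mathbf e_y+i\mathbf e_z)}{\kappa_l}\ ,
\end{equation}
where $\kappa_l$ is the leading coefficient of the Legendre polynomial $P_l$. To check the contribution of $\psi_0$, consider a unit point mass at $\mathbf X'$. Its harmonics $Y_l$ are the zonal ones, for which $c_l=\zeta'^{\,l}$, and (\ref{T0}) is the expansion of (\ref{MPT}). Zonal harmonics span all harmonics, so the formula holds in general. For the contribution $I=\int\omega_0(\partial_x)\,dx$, integration of $d\omega_0=2*d\Omega_0$ over $x$ gives the Cauchy--Riemann equations for $I-2i\int\Omega_0\,dx$. This supplies the imaginary part of $Y_l$ in (\ref{T0}).

For a zonal harmonic, Laplace's integral for $P_l$ says that $Y_l(\mathbf e_y)$ is the average of $c_l$ over rotations of the axes about $\mathbf e_y$. By linearity this is true of every $Y_l$. A bound on $|c_l|$ for all orientations is therefore a bound on $\|Y_l\|$, the maximum of $|Y_l|$ on the unit sphere.

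We now bring in the energy condition. Put $R=b+4\eta$ and $L=q^{-1/2}$, and let
\begin{equation}
H=-4m\log R+4\,\re\sum_{l=1}^\infty\frac{c_l\,\bar\zeta^{\,l}}{l\,R^{2l}}
\end{equation}
be the harmonic function in $B=\{\rho\le R\}$ which equals $T_0$ on $\partial B$. Since $T_0=\cO(q)$ on $\rho=b+2\eta$, the function $H$ and its first two derivatives are $\cO(q)$ in $B$. By (\ref{theta}) and (\ref{W0}) the fronts
\begin{equation}
f_\pm=\pm\left(\tfrac12H+q^{3/2}\rho^2\right)
\end{equation}
have $\theta=\pm4q^{3/2}+\cO(q^2)$. They form a test pair, and (III) applies because $\lambda\eps L=\cO(q^{1/2})$.

A curve of least gap thus lies in $E$, and its coordinate $\zeta$ stays within $(ND)^{1/2}=\cO(q^{1/4})$ of a point $\zeta_*$ of $\partial B$. Now $\partial_\zeta W_0=\cO(q\,r^{-2})$, and the range $|s|>L$ contributes $\cO(q/L)$ to $T_0$. So (\ref{low}) gives $\Delta\chi\ge T_0(\zeta_*)-\cO(q^{5/4})$. Since $T_0(\zeta_*)=H(\zeta_*)$, the least gap is at least $-\cO(q^{5/4})$. On the other hand a straight ray on $\rho=a$ has a gap of at most $T_0-H+\cO(q^{3/2})$. Writing $\zeta=ae^{i\vartheta}$ and $\xi=\log(R/a)\ge\eta/2$, we conclude that
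\begin{equation}
T_0-H=4m\xi+8\sum_{l=1}^\infty\frac{\sinh l\xi}{l\,R^l}\,\re\left(c_le^{-il\vartheta}\right)\ge-\cO(q^{5/4})\ .
\end{equation}
The Fourier coefficients of a non--negative function are bounded by its mean, and $\sinh l\xi\ge l\xi$. As the orientation of the axes is arbitrary,
\begin{equation}\label{Yl}
\|Y_l\|\le(b+4\eta)^l\left(m+\cO(q^{5/4})\right)\ ,\qquad l=0,1,2,\dots\ ,
\end{equation}
with an error term independent of $l$.

Let $m_+=\max(m,0)$. Summing (\ref{U0}) in $r\ge b+5\eta$, and using the gradient estimate for harmonic functions, we arrive at
\begin{equation}\label{iter}
q(b+6\eta)\le\eta^{-C_1}\left(m_++q(b)^{5/4}\right)\ .
\end{equation}
We may take $C_1\ge C_0/4$. Then (\ref{iter}) holds trivially if $q(b)>\eta^{C_0}$ or $q(b)=0$, so our temporary assumption on $q$ can be dropped.

It remains to iterate. Fix $0<d\le1/5$ and put $q_j=q(1+2d-2^{-j}d)$. Then
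\begin{equation}
q_{j+1}\le C_d\,2^{C_1j}\left(m_++q_j^{5/4}\right)\ ,
\end{equation}
with $C_d$ depending only on $d$. Choose $\eps_0$ so small that $2C_d\,q_0^{1/4}\le2^{-4C_1}$. If $q_j^{5/4}>m_+$ for every $j$, induction gives $q_j\le2^{-4C_1j}q_0$, and so $q(1+2d)=0$. Otherwise $q_j^{5/4}\le m_+$ for some $j$. In both cases $q(1+2d)^{5/4}\le m_+$. One more use of (\ref{iter}) gives
\begin{equation}
|m|\le q(1+3d)\le C\,m_+\ ,
\end{equation}
and in particular $m\ge0$. With $b=1+3d$ and $\eta=d/6$, (\ref{Yl}) now reads $\|Y_l\|\le m(1+4d)^l(1+Cm^{1/4})$. For $l\ge1$ and small $\eps_0$ this is at most $m(1+5d)^l$. Renaming $1+5d$ as $a$, we have our second result.

\begin{theorem}
For each $a\in(1,2]$ there are constants $\eps_0>0$ and $C$ with the following property. If an admissible space--time has a stationary vacuum exterior (\ref{stat}) satisfying (\ref{small}), then $m\ge0$. In the region $r\ge a$ of the coordinates of Appendix C we have $|\partial h|\le Cm/r^2$, and (\ref{ext}) holds with $\eps=Cm$ for every direction of the boost. The potential $U$ differs there from the series (\ref{U0}) by at most $Cm^2r^{-3/2}$, and
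\begin{equation}\label{bound}
\|Y_l\|\le m\,a^l\qquad\text{for all }l\ .
\end{equation}
\end{theorem}

Theorem 1 therefore applies to every sequence of such fields with $m=p/\gamma$, and (\ref{vac}) holds. By (\ref{W0}) the matching function in $\rho>a$ is the limit of $\gamma T_0$.

For a Weyl field, $\psi=\sum A_l\,r^{-l-1}P_l(z/r)$ is exactly harmonic and $\omega=0$. The Weyl coordinates themselves satisfy (\ref{gauge}), as shown in Appendix C. We can then take $U_0=\psi$ throughout, and the only smallness needed is $|\psi|\le\eps_0$ in $r\ge1$. In this case (\ref{bound}) becomes
\begin{equation}\label{Al}
|A_l|\le m\,a^l\ .
\end{equation}
Hence the limits $p_l=\lim\gamma A_l$ exist along a subsequence. For the transverse boost $c_l=-i^lA_l$, and the limit of $\gamma T_0$ is precisely (\ref{BHT}).

The number $a$ in (\ref{bound}) and (\ref{Al}) cannot be replaced by any number less than $1$. Indeed the region outside a small Schwarzschild black hole centred at $z=a_0<1$ is admissible, and it has $A_l/m\to-a_0^l$ as $m\to0$.

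\section{Discussion}

Theorem 1 decides which multipole waves come from sources of unit radius, meaning sequences which satisfy its conditions, including (\ref{vac}), for every $a>1$. Outside the unit disc
\begin{equation}
T=-4p\log\rho+4\,\re\sum_{l=1}^\infty\frac{M_l}{l\,\zeta^l}+\text{constant}\ ,\qquad M_l=\int\zeta^l\,d\mu\ .
\end{equation}
A sequence $M_l$ occurs if and only if the series converges in $\rho>1$ and
\begin{equation}\label{herg}
p+2\,\re\sum_{l=1}^\infty M_l\,\zeta^{-l}\ge0\qquad(\rho>1)\ .
\end{equation}
The condition is necessary because the left side is $\int\re[(\zeta+\zeta')/(\zeta-\zeta')]\,d\mu(\zeta')$. It is sufficient by Herglotz's representation of a positive harmonic function by a measure on the circle. It can also be written as $-\partial T/\partial\rho\ge2p/\rho$. Thus the inward deflection of light is everywhere at least half of that due to a monopole of the same energy.

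For example, a monopole with one further multipole requires $2|M_l|\le p$, or $2|M_l|\le p\,r_0^l$ for a source of radius $r_0$. As $r_0\to0$ only the Aichelburg--Sexl field remains. The higher terms of (\ref{BHT}) must therefore be read as the exterior field of an extended light--like shell. Likewise, those proposed limits of the Kerr field which contain negative energy density \cite{ACT} cannot arise from sources of the kind considered here. When a Weyl field is boosted along its axis, $c_l=0$ for $l\ge1$. This agrees outside the disc with \cite{PG,BH}. Inside the disc the measure $\mu$ can still distinguish one axially symmetric source from another, as (\ref{MPT}) illustrates.

The limit we have established is that of the metric on each side of the hyperplane and of the causal relation across it. We do not claim convergence of the curvature in the core, where our assumptions provide no coordinates. Passing to a subsequence is unavoidable, since a sequence may alternate between different bodies. The converse in Theorem 1 uses charged dust, whose exterior is a vacuum only up to terms of order $m^2$, and we have not determined which solutions of (\ref{herg}) come from exact Weyl exteriors. Finally, for a time dependent exterior the bound $h=O(m/r)$ remains an assumption. It excludes radiation of amplitude $\sqrt m/r$, which can carry away a finite fraction of the mass.

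\appendix

\section{Causal Curves in a Weak Field}

Let a dot denote $d/dt$. The spatial vector $\bd$ has components $\dot s-1$ and $\dot\zeta$, and $|\bd|\le3$ on a causal curve. The squared length of the tangent is
\begin{equation}
2(\dot s-1)+|\bd|^2+h(k,k)+O(|h|\,|\bd|)\ .
\end{equation}
Since $\dot\chi=1-\dot s-2m\dot s/\sj$, causality gives
\begin{equation}\label{A2}
\dot\chi\ge\tfrac12|\bd|^2+W\dot s+O\left(\eps|\bd|/\sj\right)\ ,
\end{equation}
with equality for a null curve. We have $0\le W-w\le C\eps/\sj$ and $\dot s\ge-|\bd|$, so $W$ may be replaced by $w$ in the inequality. Even where $s$ decreases we have
\begin{equation}
2\sj^{-2}\dot s+|\bd|^2-\sj^{-2}\ge\left(\sj^{-2}+\dot s-1\right)^2\ge0\ .
\end{equation}
For small $\eps$ the error term in (\ref{A2}) is therefore at most
\begin{equation}
\tfrac14\sqrt\eps\,|\bd|^2+C\eps^{3/2}\sj^{-2}\le\tfrac12\sqrt\eps\,|\bd|^2+2C\eps^{3/2}\sj^{-2}\dot s\ .
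\end{equation}
Integration gives (\ref{low}), where the integral of $w$ runs from the initial to the final value of $s$. By (\ref{weak}),
\begin{equation}
\left|\int w\,ds\right|\le C\eps\left(1+\rho_0+\sqrt{ND}\right)\le\tfrac18N+C\eps(1+\rho_0+\eps D)\ ,
\end{equation}
and (\ref{crude}) follows.

On a null curve over a straight segment of slope $\alpha\le\sqrt\eps$ we have $|\bd|\le\alpha+C\eps/\sj$ and $dt/ds\le1+C\eps$. Equality in (\ref{A2}) then gives
\begin{equation}
\frac{d\chi}{ds}\le\tfrac12(1+\sqrt\eps)\,\alpha^2+W+C\eps^{3/2}\sj^{-2}\ ,
\end{equation}
which proves (\ref{up}).

\section{Focusing Between Two Fronts}

A front has tangent vectors $e_i=\partial_i+(\partial_if)\,\partial_t$, with $i=y,z$. Its metric is $\delta_{ij}+O(|h|+|\partial f|^2)$, and $\nabla_{e_i}e_j=(\partial_i\partial_jf)\,\partial_t+O(|\partial h|)$. The expansion of a null normal $\ell$ is the trace of $-g(\ell,\nabla_{e_i}e_j)$. Since $g(\ell,\partial_t)=-1+O(|h|)$, this gives (\ref{theta}).

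To prove (I), note that a curve enters and leaves the core through $r=a$. This boundary belongs to both of the sets which define $A$ and $A'$. So $A$ comes no later than the first entry, and $A'$ no earlier than the last exit. The value of $t$ at the last exit is at least its value at the first entry minus $7$. Otherwise an arc of a great circle, of length at most $\pi a<7$, would lift to a time--like curve from the exit back to the entry, producing a closed causal curve. The bound on the durations follows. Finally $A$ lies on $\Sigma_-$ or on $\rho=a$, and $A'$ lies on $\Sigma_+$ or on $\rho=a$, so the straight rays stay in $E$.

For (II), the causal future of a compact set is closed in a globally hyperbolic space--time, and the gap is bounded below by (I). The least gap is therefore attained, say by a curve from $P$ to $Q$. Let $S_-$ be the front $f_-$, and let $S_+$ be the front $f_++\text{constant}$ through $Q$, both taken over $B$. No time--like curve joins $S_-$ to $S_+$, since its end point could be moved to an earlier time.

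Suppose that $P$ and $Q$ are both over the interior of $B$. A causal curve from a space--like surface to a point can be deformed into a time--like one unless it is a normal null geodesic with no focal point before its end (\cite{ON}, Theorem 10.51). We apply this at both ends. Our curve is then a null geodesic normal to $S_-$ and $S_+$, and the two normal congruences form smooth null hypersurfaces $\mathcal N_-$ and $\mathcal N_+$ near any intermediate point $O$. These hypersurfaces are tangent at $O$, and no point of $\mathcal N_+$ lies in the time--like future of $\mathcal N_-$. Comparing their second derivatives at $O$ gives $\theta_-(O)\ge\theta_+(O)$, for a common affine tangent. By Raychaudhuri's equation and the null energy condition both expansions are non--increasing. Hence
\begin{equation}
0>\theta_-(P)\ge\theta_-(O)\ge\theta_+(O)\ge\theta_+(Q)>0\ ,
\end{equation}
which is absurd. This proves (II).

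For (III), a straight ray over $\partial B$ has a gap, and comparison with it shows that a curve of least gap has $\Delta\chi\le C\lambda\eps$. For small $c$ this gives $t(Q)-t(P)\le2L+2\le3L-7$. Suppose that the curve meets the core and that $P$ is over $\partial B$. The arc $PA$ then has $N\ge(R-a)^2/(3L)$, and (\ref{crude}) gives
\begin{equation}
\chi(A)-\chi(P)\ge\frac{\lambda\eps}{24c}-C\eps\ .
\end{equation}
But the straight ray which leaves $S_-$ at $\zeta_A$ reaches the spatial position of $A$ with $\chi\le\chi(P)+C\lambda\eps$. For small $c$ it arrives before $A$. Then $Q$ is in the time--like future of $S_-$, which is impossible. If instead $Q$ is over $\partial B$, the same estimate for $A'Q$ shows that replacing this arc by a straight ray reduces the gap. By (II) one of these cases must occur, so the curve avoids the core. It has $D\le3L$, and (\ref{crude}) gives $N\le C\lambda\eps$.

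\section{Coordinates for a Stationary Field}

We need coordinates in which the metric outside any sphere is controlled by $U$ outside that sphere. For a 2--form $\Phi$ which is $O(r^{-n})$ with $n>2$, define
\begin{equation}\label{K}
(\cK\Phi)_j(\mathbf X)=-\int_1^\infty\tau\,X^i\,\Phi_{ij}(\tau\mathbf X)\,d\tau\ .
\end{equation}
This is the homotopy operator of the Poincar\'e lemma, based at infinity. We have $\cK\Phi=O(r^{1-n})$. If also $\partial\Phi=O(r^{-n-1})$, then $\partial\cK\Phi=O(r^{-n})$, and $d\cK\Phi=\Phi$ when $\Phi$ is closed. A 1--form $\alpha=o(1/r)$ with $\alpha(\partial_r)=0$ satisfies $\alpha=\cK\,d\alpha$, as one sees by differentiating $\tau\alpha_j(\tau\mathbf X)$ with respect to $\tau$.

Let $\vartheta^i$ be the orthonormal coframe of $\hat g$ which is parallel along the coordinate rays and tends to $dX^i$ at infinity. Put
\begin{equation}
X'^i=X^i-\int_r^\infty(\vartheta^i-dX^i)(\partial_r)\,dr\ .
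\end{equation}
By (\ref{small}) and the transport equation, $\partial^j(\vartheta-dX)=O(\eps_0r^{-2-j})$ and $\partial^j(X'-X)=O(\eps_0r^{-1-j})$ for $j\le2$. So $\mathbf X'$ is a coordinate system covering $|\mathbf X'|\ge1+C\eps_0$, and $|\mathbf X'|$ increases along the old rays. The connection forms $\Gamma^i{}_j$ of the coframe and the forms $\alpha^i=\vartheta^i-dX'^i$ vanish on $\partial_r$. The structure equations therefore give
\begin{equation}\label{struct}
\Gamma^i{}_j=\cK\,\mathcal R^i{}_j\ ,\qquad\alpha^i=-\cK\left(\Gamma^i{}_j\wedge\vartheta^j\right)\ ,\qquad\hat g=\sum_i\left(dX'^i+\alpha^i\right)^2\ ,
\end{equation}
where $\mathcal R^i{}_j$ are the curvature forms of $\hat g$.

A point with $|\mathbf X'|\ge b+\eta$ is the centre of a ball of radius comparable to $\eta r$ which lies in $|\mathbf X'|\ge b$. We regard the first two equations of (\ref{feq}) as linear equations, with coefficients controlled by (\ref{small}). The interior Schauder estimates \cite{GT} give
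\begin{equation}\label{sch}
|\partial^2\Omega|\le\frac C{\eta r}\sup|\partial\Omega|\ ,\qquad|\partial^2U|\le\frac C{\eta r}\sup|\partial U|\ ,
\end{equation}
in either coordinate system, with the suprema taken over the ball. In three dimensions the Ricci tensor determines the curvature. Hence (\ref{feq}) gives $|\mathcal R|+r|\partial\mathcal R|=\cO(q^2r^{-4})$ in $|\mathbf X'|\ge b+\eta$. The integrals in (\ref{struct}) stay in this region, and they yield the estimate for $\hat g$ in (\ref{gauge}).

We now drop the primes and replace $t$ by $t-\int_r^\infty\omega(\partial_r)\,dr$, integrating along the new rays. This makes $\omega(\partial_r)=0$ and preserves $\omega=O(r^{-2})$. Thus $\omega=\cK\,d\omega$, which completes (\ref{gauge}).

For a Weyl field no change of coordinates is needed. With $\varpi$ the distance from the axis, $\hat g=e^{2\sigma}(d\varpi^2+dz^2)+\varpi^2d\phi^2$. The function $\sigma$ vanishes on the axis, and the field equations give $|\partial\sigma|=\varpi|\partial\psi|^2\le\varpi q^2r^{-4}$ in $r\ge b$. Integrating along a meridian from the nearer pole gives $|\sigma|\le C\varpi^2q^2r^{-4}$. Hence $|\hat g_{ij}-\delta_{ij}|\le Cq^2r^{-2}$, and $|\partial\hat g|\le C(|\partial\sigma|+|\sigma|/\varpi)\le Cq^2r^{-3}$. The estimate for $\partial^2U$ holds because $\psi$ is harmonic.

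\end{document}
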